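# Localization for unitary band matrices with arbitrary independent phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourget, Howland and Joye proved that their unitary band matrices have no absolutely continuous spectrum when the phases are i.i.d. and uniform. We treat independent phases with arbitrary laws, which may be singular, may vary from site to site, and may degenerate at infinity. We bound the expected eigenfunction correlator between sites $j$ and $k$ by $C|j-k|e^{-cV}$, where $V$ is an explicit sum of local variances between these sites. Divergence of the variance sum excludes absolutely continuous spectrum, and growth faster than $\log|k|$ gives pure point spectrum and dynamical localization. The first threshold is sharp, and the second is sharp up to a constant. The correlator bound also holds for discrete Schrödinger operators.

## 1. Introduction

### 1.1 The model

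Fix $r,t\in(0,1)$ with $r^2+t^2=1$, and let $(\varphi_k)$ be the standard basis of $\ell^2(\mathbb Z)$. Let

$$S_k=e^{-i\theta_k}\begin{pmatrix}re^{-i\alpha_k}&ite^{i\gamma_k}\\ ite^{-i\gamma_k}&re^{i\alpha_k}\end{pmatrix}$$

act on the coordinates $k,k+1$. The operator of Bourget, Howland and Joye [BHJ] is

$$U=U_oU_e,\qquad U_e=\bigoplus_k S_{2k},\qquad U_o=\bigoplus_k S_{2k+1}.$$

Define, modulo $2\pi$,

$$a_k=\theta_k+\alpha_k,\qquad b_k=\theta_k-\alpha_k,\qquad \eta_k=a_k+b_{k-1}.$$

Up to conjugation by a diagonal unitary, $U$ depends only on $(\eta_k)$; see Section 2. The *unitary Anderson model* $\operatorname{diag}(e^{-i\omega_k})U_0$, where $U_0$ has $\eta\equiv0$, is the case $\eta_k=\omega_k$.

We identify a quasi-energy $\lambda$ with $e^{i\lambda}\in\mathbb T$. If $J$ is an open arc or all of $\mathbb T$, the eigenfunction correlator is

$$Q(j,k;J)=\sup\{|\langle\varphi_j,f(U)\varphi_k\rangle| : f\text{ Borel},\ |f|\le 1_J\}.$$

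It dominates $\sup_n|\langle\varphi_j,U^n1_J(U)\varphi_k\rangle|$.

### 1.2 Previous results

The main theorem of [BHJ], Theorem 4.1, states that $\sigma_{ac}(U)=\emptyset$ almost surely if the $\theta_k,\alpha_k$ are i.i.d. and uniform. In that case the $\eta_k$ are i.i.d. and uniform [BHJ, Lemma 4.1]. For i.i.d. $\eta_k$, the following improvements are known.

- Hamza and Stolz [HS] excluded absolutely continuous spectrum for every nonconstant law. They showed that the Lyapunov exponent is positive, except at two quasi-energies when the law is supported on two antipodal points. They expected pure point spectrum in this generality, but did not prove it.
- Hamza, Joye and Stolz proved pure point spectrum for laws with an absolutely continuous component and support with nonempty interior [HJS1]. They proved exponential dynamical localization for laws with a bounded density [HJS2].

Singular laws have been treated for related i.i.d. ensembles: quantum walks under Furstenberg-type hypotheses [ASW], and CMV matrices with i.i.d. Verblunsky coefficients [B+, Z].

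The strongest non-stationary result for singular laws that I know concerns Schrödinger operators. Gorodetski and Kleptsyn [GK] proved almost sure spectral and dynamical localization for bounded independent potentials with variances bounded away from zero. Exponential decay in expectation is known for i.i.d. potentials [GZ]. The localization results for decaying randomness in [S, KLS, BMT] use absolutely continuous laws or an average over a boundary condition.

### 1.3 New results

The circular variance of a random angle $X$ is

$$D(X)=1-|\mathbb Ee^{iX}|^2=\min_{z\in\mathbb C}\mathbb E|e^{iX}-z|^2=\tfrac12\mathbb E|e^{iX}-e^{iX'}|^2,$$

where $X'$ is an independent copy. In particular $D(2X)\le4D(X)$. Put

$$u_k=\min\{D(2\eta_k),D(\eta_{k+1})\},\qquad d_k=\min\{D(\eta_{k-1}),D(\eta_k),D(\eta_{k+1})\},$$

$$v_k(\lambda)=u_k+d_k\big(\mathbb E\sin^2(\eta_k+\lambda)\big)^2,\qquad V_J(j,k)=\inf_{\lambda\in J}\ \sum_{\min(j,k)\le l<\max(j,k)}v_l(\lambda).$$

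**Theorem 1.** *There are an absolute constant $c>0$ and a constant $C_t$ depending only on $t$ with the following property. If the $\eta_k$ are independent, then for all $J$ and all $j\ne k$,*

$$\mathbb E\,Q(j,k;J)\le C_t\,|j-k|\,\exp\big(-c\,r^2\,V_J(j,k)\big).$$

**Theorem 2.** *Let the $\eta_k$ be independent.*

*(a) If $\sum_{k>0}(u_k+d_k)=\sum_{k<0}(u_k+d_k)=\infty$, then almost surely $\sigma_{ac}(U)=\emptyset$.*

*(b) Let $p\ge0$, and suppose that*
$$\liminf_{|k|\to\infty}\frac{V_J(0,k)}{\log|k|}>\frac{p+2}{cr^2}.$$
*Then almost surely the spectrum in $J$ is pure point, and for every $j$*
$$\mathbb E\sup_{n\in\mathbb Z}\sum_k|k|^p\,|\langle\varphi_k,U^n1_J(U)\varphi_j\rangle|^2<\infty .$$

*(c) For every summable sequence $0\le q_k\le\frac12$ there is an example with $u_k,d_k\ge q_k$ and $\sigma_{ac}(U)\neq\emptyset$ almost surely. There is also an example with $\liminf V_{\mathbb T}(0,k)/\log|k|>0$ whose spectrum almost surely contains an arc on which it is purely singular continuous.*

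Here are two special cases.

1. Let the $\eta_k$ be i.i.d. and nonconstant. Then $v_k(\lambda)$ vanishes only if $\eta_k+\lambda\in\{0,\pi\}$ almost surely. Theorem 1 gives exponential dynamical localization away from exactly the critical points of [HS], and the whole spectrum is pure point.
2. Let $\eta_k=\beta_k\pm\sigma_k$, with independent fair signs, an arbitrary deterministic background $\beta_k$, and $0<\sigma_k\le\pi/4$. For $\sigma_k=\sigma$, the localization length is $O(r^{-2}\sigma^{-2})$, uniformly in the background and the quasi-energy. For $\sigma_k\asymp(1+|k|)^{-s}$ with $0\le s<\frac12$, we get $\mathbb EQ(0,k;\mathbb T)\le C\exp(-c'|k|^{1-2s})$.

If the original phases $(\theta_k,\alpha_k)$ are i.i.d. but not uniform, the $\eta_k$ need not be independent. We determine the spectral type in this case too.

**Theorem 3.** *Let $(\theta_k,\alpha_k)$ be i.i.d. with any law on $\mathbb T^2$. If $(a_0,b_0)$ is almost surely constant, then $U$ is purely absolutely continuous. Otherwise $U$ is almost surely pure point, and there is a finite set $Z\subset\mathbb T$ such that*
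$$\mathbb EQ(j,k;J)\le C_Je^{-c_J|j-k|},\qquad c_J>0,$$
*whenever $\overline J\cap Z=\emptyset$.*

The last theorem removes the lower bound on the variances in [GK] and gives a bound in expectation.

**Theorem 4.** *Let $(H\psi)_n=\psi_{n+1}+\psi_{n-1}+q_n\psi_n$ on $\ell^2(\mathbb Z)$, where the $q_n\in[-B,B]$ are independent. There are $C_B,c_B>0$, depending only on $B$, such that for $j<k$*

$$\mathbb E\sup_{|f|\le1}|\langle\varphi_j,f(H)\varphi_k\rangle|\le C_B\,(k-j)\exp\Big(-c_B\sum_{l=j}^{k-1}\min\{\operatorname{Var}q_l,\operatorname{Var}q_{l+1}\}\Big).$$

### 1.4 Method

At each fixed quasi-energy, we show that the diagonal resolvent entries at $j$ and $k$ are nearly independent (Section 3). A stopping argument then shows that the spectral measures at $j$ and $k$ are nearly mutually singular (Section 4). These two steps are the new part of the proof. They replace spectral averaging and multiscale analysis.

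Several ideas are borrowed. Controlling random products through the norm of an averaged unitary representation goes back to Furstenberg [F]. It was used for Bernoulli potentials in [SVW] and for non-stationary products in [G]. Level sets of Green functions were used, together with a Wegner estimate, in [ETV, C]. The Fatou argument for Theorem 2(a) is due to Last and Simon [LS].

Below, $C$ denotes an absolute constant that may change from line to line.

## 2. Transfer maps

**Gauge.** Given unimodular numbers $\sigma_n,\tau_n$, replace each $S_k$ by

$$\operatorname{diag}(\sigma_k,\tau_{k+1})\,S_k\,\operatorname{diag}(\tau_k,\sigma_{k+1})^{-1}.$$

This replaces $U$ by $\Gamma U\Gamma^{-1}$, where $\Gamma$ is diagonal with entries $\tau_n$ for even $n$ and $\sigma_n$ for odd $n$. Neither $Q$ nor the spectral type changes.

Choose the $\tau_n$ recursively so that every lower left entry becomes $t$, and put $\sigma_{k+1}=\tau_{k+1}e^{-ib_k}$. The new blocks are

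$$S_k=\begin{pmatrix}re^{-i\eta_k}&-te^{-i\eta_k}\\ t&r\end{pmatrix},\qquad\text{so that }(a_k,b_k)=(\eta_k,0).\tag{1}$$

We use this gauge for Theorems 1 and 2, where it makes the $S_k$ independent.

**Möbius maps.** Let $\mathcal G$ be the group of Möbius automorphisms of the unit disc. For $g\in\mathcal G$, let $\|g\|$ be the operator norm of a representing matrix whose determinant has modulus one. Then $\|g^{-1}\|=\|g\|$, and $\|g\|^{-2}\le|g'|\le\|g\|^2$ on $\mathbb T$. The Cayley transform identifies $\mathcal G$ with $PSL_2(\mathbb R)$ and $\mathbb T$ with $\mathbb R\cup\{\infty\}$, and it preserves these norms. Write

$$R(s)w=e^{is}w,\qquad h(w)=\frac{r-w}{1-rw}.$$

Then $h^2=\mathrm{id}$ and $\|h\|=(1+r)/t$.

Let $\zeta=e^{i\lambda/2}$ with $\lambda$ real. For a sequence $\psi$, put $\chi=\zeta^{-1}U_e\psi$. Set $(x_n,y_n)=(\chi_n,\psi_n)$ for even $n$, and $(x_n,y_n)=(\psi_n,\chi_n)$ for odd $n$. The equation $U\psi=e^{i\lambda}\psi$ is equivalent to

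$$S_k\binom{y_k}{x_{k+1}}=\zeta\binom{x_k}{y_{k+1}}\qquad\text{for all }k.\tag{2}$$

Solving (2) gives

$$\binom{x_k}{y_k}=\frac1{(S_k)_{21}}\begin{pmatrix}-e^{-i(a_k+b_k)}\zeta^{-1}&re^{-ia_k}\\-re^{-ib_k}&\zeta\end{pmatrix}\binom{x_{k+1}}{y_{k+1}}.\tag{3}$$

The matrix in (3), including its prefactor, has determinant of modulus one. It acts on the ratio $w=x/y$ by

$$g_k(\lambda)=R(-a_k-\lambda/2)\,h\,R(-b_k-\lambda/2),$$

and its trace has modulus

$$\frac2t\Big|\sin\frac{\lambda+a_k+b_k}{2}\Big|.\tag{4}$$

Put $T_{m,n}=g_mg_{m+1}\cdots g_{n-1}$, with $T_{m,m}=\mathrm{id}$. Then $\|T_{m,n}\|\le(2/t)^{n-m}$.

**Finite volume.** Let $U_N$ be obtained by replacing $S_{-N-1}$ and $S_N$ by the identity. It is reduced by $\ell^2([-N,N])$. On that subspace, (2) imposes the boundary conditions $x_{-N}=\zeta y_{-N}$ and $x_N=\zeta^{-1}y_N$. For $|n|\le N$, define the points of $\mathbb T$

$$w_n^-=T_{-N,n}^{-1}(\zeta),\qquad w_n^+=T_{n,N}(\zeta^{-1}).$$

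If $z=e^{i\lambda}$ is not an eigenvalue of the finite block, then for that block

$$\langle\varphi_n,(U_N+z)(U_N-z)^{-1}\varphi_n\rangle=\frac{w_n^++w_n^-}{w_n^+-w_n^-}.\tag{5}$$

To check this, let $\psi=z(U_N-z)^{-1}\varphi_n$, so that the left side is $1+2\psi_n$. Equations (2) hold, with $\psi_n$ replaced by $\psi_n+1$ where it occurs on the right side. Propagating the two boundary conditions to $n$ gives

- $\chi_n=w_n^+\psi_n=w_n^-(\psi_n+1)$ if $n$ is even;
- $\psi_n+1=w_n^+\chi_n$ and $\psi_n=w_n^-\chi_n$ if $n$ is odd.

In both cases $(w_n^+-w_n^-)\psi_n=w_n^-$, which proves (5).

## 3. Near independence at the two ends of a random product

Let $dw$ be normalized Lebesgue measure on $\mathbb T$. The formula

$$\pi(g)f=|(g^{-1})'|^{1/2}\,f\circ g^{-1}$$

defines a unitary representation of $\mathcal G$ on $L^2(dw)$. The measure $|\pi(g)f|^2dw$ is the image of $|f|^2dw$ under $g$. For a random $g\in\mathcal G$, put

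$$\kappa(g)=\|\mathbb E\,\pi(g)\|\le1.$$

This quantity is submultiplicative over independent factors. It is unchanged by inversion and by multiplication with deterministic elements. Since $\langle1,\pi(g)1\rangle\ge\|g\|^{-1}$, we have

$$\mathbb E\,\|g_1gg_2\|^{-1}\le\kappa(g)\qquad\text{for all deterministic }g_1,g_2\in\mathcal G.\tag{6}$$

In this section an *arc* is any connected subset of $\mathbb T$, and $|A|$ is its angular length.

**Lemma 5.** *Let $g$ be random with $\|g\|\le e^L$, where $L\ge1$. For every arc $A$ and all $\xi,\xi'\in\mathbb T$,*
$$\mathbb P\big(1_A(g\xi)\ne1_A(g\xi')\big)\le CL^2\kappa(g).$$

*Proof.* Call a pair of points *wide* if their angular distance is at least $\pi/2$. Some point $\xi''$ forms a wide pair with each of $\xi$ and $\xi'$. At the cost of a factor 2, we may therefore assume that $(\xi,\xi')$ is wide.

We may also assume that $A$ is nonempty and $|A|\le\pi$, passing to the complement if necessary. Then $1_A=1_{A_1}-1_{A_2}$ for two arcs $A_2\subset A_1$ that start at the antipode of the midpoint of $A$. Their lengths are $\pi\pm|A|/2$. At the cost of another factor 2, we may thus assume that the endpoints of $A$ form a wide pair.

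Pass to $PSL_2(\mathbb R)$. After multiplying $g$ on both sides by deterministic elements of norm at most $C$, we may assume that $\xi=0$, $\xi'=\infty$, and that $A$ has endpoints $0,\infty$. Write

$$g=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad ad-bc=1,$$

where all entries are bounded by $Ce^L$.

If $abcd>0$, then $g(0)=b/d$ and $g(\infty)=a/c$ are finite, nonzero and of the same sign. Then $1_A$ takes the same value at both. So on our event $ad(ad-1)=abcd\le0$, which gives $|ad|\le1$ and $|bc|\le1$.

On this event there are integers $m,n$ with $|m|,|n|\le L+C$ such that

$$|a|e^m,\quad |d|e^{-m},\quad |b|e^n,\quad |c|e^{-n}\ \le\ e.$$

Indeed, take $m=-\lceil\log|a|\rceil$ if $|a|>1$, take $m=\lceil\log|d|\rceil$ if $|d|>1$, and take $m=0$ otherwise. Choose $n$ in the same way.

These four numbers are the moduli of the entries of $\Delta_{m+n}\,g\,\Delta_{m-n}$, where $\Delta_s=\operatorname{diag}(e^{s/2},e^{-s/2})$. That matrix therefore has norm at most $2e$. For each fixed $(m,n)$, this has probability at most $2e\,\kappa(g)$ by (6). Summing over $(m,n)$ finishes the proof. ∎

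**Lemma 6.** *Let $T=T_1T_2$, where $T_1,T_2$ are independent, $\|T_i\|\le e^L$ with $L\ge1$, and $\kappa(T_i)\le\kappa$. For arcs $A,A'$ and points $\xi,\xi'$, let*
$$\mathcal E=\{T\xi\in A\},\qquad\mathcal E'=\{T^{-1}\xi'\in A'\}.$$
*Then*
$$\mathbb P(\mathcal E\cap\mathcal E')\le\mathbb P(\mathcal E)\mathbb P(\mathcal E')+CL^2\kappa .$$
*If $|A|,|A'|\le e^{-2L}$, then also $\mathbb P(\mathcal E)+\mathbb P(\mathcal E')\le CL^2\kappa$.*

*Proof.* Condition on $T_2$ and apply Lemma 5 to $T_1$ and the points $T_2\xi$ and $1$. This shows that $\mathcal E$ and $\{T_1(1)\in A\}$ differ by an event of probability at most $CL^2\kappa$. The same holds for $\mathcal E'$ and $\{T_2^{-1}(1)\in A'\}$. The two new events are independent, which proves the first claim.

The points $T_1(1)$ and $T_1(-1)$ have angular distance at least $\pi e^{-2L}$. If $|A|\le e^{-2L}$, then $T_1(1)\in A$ forces $T_1(-1)\notin A$, and Lemma 5 bounds the probability of this. The same argument applies to $T_2^{-1}$ and $A'$. ∎

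## 4. From near independence to mutual singularity

Let $\mu$ be a finitely supported probability measure on $\mathbb T$ or on $\mathbb R$. Define, respectively,

$$X_\mu(\lambda)=\Big|\int\frac{e^{iE}+e^{i\lambda}}{e^{iE}-e^{i\lambda}}\,d\mu(E)\Big|\qquad\text{or}\qquad X_\mu(\lambda)=\Big|\int\frac{d\mu(E)}{E-\lambda}\Big|.$$

The next lemma is a form of Boole's classical level set estimate.

**Lemma 7.** *There is an absolute $C_0\ge1$ such that, for every $K>0$ and every arc or bounded interval $I$,*

$$|\{X_\mu>K\}|\le\frac{C_0}K,\qquad \mu(I)\,|I\cap\{X_\mu\le K\}|\le C_0K|I|^2.\tag{7}$$

*Proof.* On the circle, let $F(z)=\int\frac{e^{iE}+z}{e^{iE}-z}\,d\mu(E)$ and $P_z(\lambda)=\frac{1-|z|^2}{|e^{i\lambda}-z|^2}$. Then $\operatorname{Re}F(z)=\int P_z\,d\mu>0$ in the disc, and $F$ is imaginary on $\mathbb T$ away from its poles. Poisson's formula for the bounded function $K/(K+F)$ gives

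$$\int\frac{K^2}{K^2+X_\mu^2}\,P_z\,\frac{d\lambda}{2\pi}=\operatorname{Re}\frac K{K+F(z)}\le\frac K{\operatorname{Re}F(z)}.$$

At $z=0$, the equality says that $X_\mu^2/(K^2+X_\mu^2)$ has mean $1/(K+1)$. This gives the first bound.

For the second, take $z=(1-|I|/2\pi)e^{i\lambda_I}$, where $\lambda_I$ is the midpoint of $I$. Then $P_z\ge1/(C|I|)$ on $I$. So the left side is at least $|I\cap\{X_\mu\le K\}|/(C|I|)$, and the right side is at most $CK|I|/\mu(I)$.

On the line, use $F(z)=-i\int(E-z)^{-1}d\mu(E)$ in the upper half-plane. Taking $z=iy$ with $y\to\infty$ gives $\int X_\mu^2/(K^2+X_\mu^2)\,d\lambda=\pi/K$. Taking $z=\lambda_I+i|I|$ gives the second bound. ∎

Write $\mu\wedge\nu$ for the measure with atoms $\min(\mu\{E\},\nu\{E\})$.

**Lemma 8.** *Let $\mu,\nu$ be random finitely supported probability measures, and let $J$ be an arc or a bounded interval. Let $X,Y$ be jointly measurable and, for each realization, equal to $X_\mu,X_\nu$ almost everywhere. Let $\varepsilon,M>0$. Suppose that for almost every $\lambda\in J$,*

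$$\mathbb P(X>K,\,Y>K)\le\mathbb P(X>K)\,\mathbb P(Y>K)+\varepsilon\quad\text{for all }K>0,\tag{8}$$

$$\mathbb P(X>M)+\mathbb P(Y>M)\le\varepsilon.\tag{9}$$

*Then*
$$\mathbb E\,(\mu\wedge\nu)(J)\le C\sqrt\varepsilon\,\log(2+M|J|).$$

*Proof.* We may assume $\varepsilon\le1$. Put $\delta=\sqrt\varepsilon$ and $\rho=\mu\wedge\nu$. A *dyadic interval* is one obtained from $J$ by repeated bisection into disjoint halves. For $i\ge0$, put

$$\ell_i=\frac{2^i}{|J|},\qquad K_i=\frac{\ell_i}{8C_0},\qquad p_i(\lambda)=\mathbb P(X(\lambda)>K_i)+\mathbb P(Y(\lambda)>K_i).$$

Let $n$ be the least index with $K_n\ge M$. Then $n+1\le C\log(2+M|J|)$.

*Step 1: deterministic sets.* Call a dyadic interval *$i$-quiet* if the average of $p_i$ over it is at most $\delta$. By (9), every dyadic interval is $n$-quiet.

Let $W_0=J$. For $i\ge1$, let $W_i$ be the union of the dyadic intervals that are not $(i-1)$-quiet. Summing over the maximal such intervals and using the first bound in (7) gives

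$$|W_i|\le\frac1\delta\int_Jp_{i-1}\le\frac{2C_0}{\delta K_{i-1}}=\frac{32C_0^2}{\delta\,\ell_i}.\tag{10}$$

The final bound also holds for $i=0$.

*Step 2: random stopping intervals.* Let $\mathcal I_i$ be the family of maximal dyadic intervals $I$ with $\rho(I)>\ell_i|I|$. Since $\rho(J)\le1$, the interval $J$ is not in this family. Comparing $I$ with its parent gives

$$\ell_i|I|<\rho(I)\le2\ell_i|I|\qquad(I\in\mathcal I_i).\tag{11}$$

Each atom $E\in J$ of $\rho$ lies in a unique $I_i(E)\in\mathcal I_i$, and these intervals decrease as $i$ increases.

Let $i\le n$ be the first index for which $I_i(E)$ is $i$-quiet. Then $I_i(E)\subset W_i$. This is clear for $i=0$. For $i\ge1$ it holds because $I_{i-1}(E)$ is not $(i-1)$-quiet. Hence

$$\rho(J)\le\sum_{i=0}^n\ \sum_{\substack{I\in\mathcal I_i,\ I\subset W_i\\ I\ i\text{-quiet}}}\rho(I).\tag{12}$$

*Step 3: both functions are large on these intervals.* Put

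$$G_i=\{\lambda\in W_i:\ p_i(\lambda)\le4\delta,\ X(\lambda)>K_i,\ Y(\lambda)>K_i\}.$$

Let $I$ occur in the $i$th inner sum of (12). By Markov's inequality, $p_i>4\delta$ on at most a quarter of $I$. Both $\mu(I)$ and $\nu(I)$ exceed $\ell_i|I|$. So, by the second bound in (7), each of $\{X\le K_i\}$ and $\{Y\le K_i\}$ covers at most an eighth of $I$.

Therefore $|G_i\cap I|\ge|I|/2$. The intervals in $\mathcal I_i$ are disjoint, so (11) and (12) give

$$\rho(J)\le4\sum_{i=0}^n\ell_i|G_i|.$$

The set $W_i$ and the function $p_i$ are deterministic. Where $p_i\le4\delta$, the right side of (8) at $K=K_i$ is at most $4\delta^2+\varepsilon=5\varepsilon$. Thus $\mathbb E|G_i|\le5\varepsilon|W_i|$. By (10),

$$\mathbb E\rho(J)\le C(n+1)\,\varepsilon/\delta=C(n+1)\sqrt\varepsilon.\qquad∎$$

## 5. A criterion for localization

**Proposition 9.** *Let the $S_l$ be independent, let $j<k$, and let $J$ be an open arc or $\mathbb T$. Suppose that for each $\lambda\in J$ there is a deterministic $m\in[j,k]$ with*
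$$\kappa(T_{j,m}(\lambda))\le\kappa,\qquad\kappa(T_{m,k}(\lambda))\le\kappa.$$
*Then $\mathbb EQ(j,k;J)\le C_t\,(k-j)\,\kappa^{1/4}$.*

*Proof.* Take $N>\max(|j|,|k|)$. Let $\mu,\nu$ be the spectral measures of $U_N$ for $\varphi_j,\varphi_k$, and let $Q_N$ be the correlator of $U_N$. Two applications of the Cauchy–Schwarz inequality give

$$Q_N(j,k;J)\le\sum_{E\in J}\sqrt{\mu\{E\}\nu\{E\}}\le\sqrt{2(\mu\wedge\nu)(J)}.\tag{13}$$

Condition on all $S_l$ with $l\notin[j,k-1]$. Then $w_j^-(\lambda)$ and $w_k^+(\lambda)$ are deterministic, and

$$w_j^+=T_{j,k}\,w_k^+,\qquad w_k^-=T_{j,k}^{-1}\,w_j^-.$$

Let $X,Y\in[0,\infty]$ be the moduli of the right side of (5) for $n=j$ and $n=k$. They equal $X_\mu,X_\nu$ outside a finite set of quasi-energies.

For $\xi\in\mathbb T$, the set $\{w\in\mathbb T:|w+\xi|>K|w-\xi|\}$ is an arc of length at most $4/K$. So, at fixed $\lambda$, the events $\{X>K\}$ and $\{Y>K\}$ have the form treated in Lemma 6, with $T_1=T_{j,m}$ and $T_2=T_{m,k}$. That lemma gives (8) and (9) with

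$$L=1+(k-j)\log(2/t),\qquad\varepsilon=CL^2\kappa,\qquad M=4e^{2L}.$$

Lemma 8 now yields $\mathbb E(\mu\wedge\nu)(J)\le CL^2\kappa^{1/2}$, uniformly in the conditioning and in $N$. By (13) and Jensen's inequality, $\mathbb EQ_N(j,k;J)\le CL\kappa^{1/4}$.

Finally, $Q(j,k;J)$ is the total variation of a complex measure on an open set. It can therefore be computed using only continuous $f$ with compact support in $J$. For such $f$, we have $f(U_N)\to f(U)$ strongly. Hence $Q\le\liminf_NQ_N$, and Fatou's lemma finishes the proof. ∎

## 6. Proof of Theorem 1

We use the gauge (1).

**Lemma 10.** *If the $\eta_l$ are independent, then for all $k$ and $\lambda$,*
$$\kappa(g_{k-1}g_kg_{k+1})\le\exp\big(-10^{-4}r^2v_k(\lambda)\big).$$

*Proof.* Relabel the three indices as $1,2,3$. Put $s_i=-\eta_i-\lambda$ and $P_i=\mathbb E\,\pi(R(s_i))$. After removing deterministic factors at both ends, the quantity to be bounded is

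$$\|P_1\pi(h)P_2\pi(h)P_3\|.$$

Start with a unit vector $f_3$, and define successively

$$\tilde f_3=P_3f_3,\quad f_2=\pi(h)\tilde f_3,\quad \tilde f_2=P_2f_2,\quad f_1=\pi(h)\tilde f_2,\quad \tilde f_1=P_1f_1.$$

Let $\varepsilon=1-\|\tilde f_1\|^2$. All six vectors have squared norm in $[1-\varepsilon,1]$. Therefore

$$\mathbb E\|\pi(R(s_i))f_i-\tilde f_i\|^2=\|f_i\|^2-\|\tilde f_i\|^2\le\varepsilon.$$

Put $m_n(f)=\int w^n|f|^2dw$. This functional is 2-Lipschitz on the unit ball, and $m_n(\pi(R(s))f)=e^{ins}m_n(f)$. Hence

$$\mathbb E\,|e^{ins_i}m_n(f_i)-m_n(\tilde f_i)|^2\le4\varepsilon.\tag{14}$$

By the variational formula for $D$, it follows that

$$D(n\eta_i)\,\max\{|m_n(f_i)|^2,|m_n(\tilde f_i)|^2\}\le4\varepsilon.\tag{15}$$

For $|w|=1$, a direct computation gives

$$\operatorname{Re}w+\operatorname{Re}h(w)=\frac{2r(\operatorname{Im}w)^2}{|1-rw|^2}\ge\frac r4\big(1-\operatorname{Re}w^2\big).$$

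Integrate this against $|f|^2dw$, where $f$ is $f_2$ or $\tilde f_2$:

$$1-\operatorname{Re}m_2(f)\le\varepsilon+\frac4r\big(|m_1(f)|+|m_1(\pi(h)f)|\big).\tag{16}$$

Here $\pi(h)f_2=\tilde f_3$ and $\pi(h)\tilde f_2=f_1$. We now bound the two terms of $v_k$.

Suppose $u_k>0$, and put $\delta=\sqrt{\varepsilon/u_k}\ge\varepsilon$. Since $D(\eta_2)\ge u_k/4$, (15) gives

$$|m_2(f_2)|\le2\delta,\qquad|m_1(f_2)|\le4\delta,\qquad|m_1(\tilde f_3)|\le2\delta.$$

Then (16) gives $1\le27\delta/r$, that is,

$$r^2u_k\le729\,\varepsilon.$$

Suppose $d_k>0$, and now put $\delta=\sqrt{\varepsilon/d_k}\ge\varepsilon$. By (15), all the first moments in (16) have modulus at most $2\delta$. So, for $f=f_2$ and $f=\tilde f_2$,

$$|1-m_2(f)|^2\le2\big(1-\operatorname{Re}m_2(f)\big)\le34\delta/r.$$

Combine this with (14) for $i=n=2$:

$$4\,\mathbb E\sin^2s_2=\mathbb E|e^{2is_2}-1|^2\le3\big(68\delta/r+4\varepsilon\big)\le216\,\delta/r.$$

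Thus

$$r^2d_k(\mathbb E\sin^2s_2)^2\le2916\,\varepsilon.$$

Adding the two bounds gives $\|\tilde f_1\|^2\le1-r^2v_k(\lambda)/3645$, which proves the lemma. ∎

Apply Lemma 10 to the disjoint triples in $T_{m,n}$ whose centres lie in the best residue class modulo 3. Since $v_l\le2$, the two end terms cost only a constant. With $c_1=10^{-4}/3$, we obtain

$$\kappa(T_{m,n}(\lambda))\le2\exp\Big(-c_1r^2\sum_{l=m}^{n-1}v_l(\lambda)\Big).\tag{17}$$

Let $j<k$ and $\lambda\in J$. Choose $m$ so that the sums of $v_l(\lambda)$ over $[j,m-1]$ and over $[m,k-1]$ are both at least $V_J(j,k)/2-2$. Proposition 9 and (17) then give Theorem 1 with $c=c_1/8$. The case $j>k$ follows because $Q$ is symmetric. ∎

## 7. Proof of Theorem 2

We use the Birman–Krein theorem [BK]: two unitary operators whose difference is trace class have unitarily equivalent absolutely continuous parts.

**Part (a).** We first show that $\sum_{k>0}v_k(\lambda)=\infty$ for all but at most two $\lambda\in\mathbb T$. This is clear if $\sum_{k>0}u_k=\infty$. Otherwise $\sum_{k>0}d_k=\infty$. The inequality

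$$\sin^2(x+\lambda_1)+\sin^2(x+\lambda_2)\ge\tfrac12\sin^2(\lambda_1-\lambda_2)$$

then shows that convergence at both $\lambda_1$ and $\lambda_2$ forces $\lambda_1-\lambda_2\in\pi\mathbb Z$.

By (6), (17) and dominated convergence, $\mathbb E\int\|T_{0,n}(\lambda)\|^{-1}d\lambda\to0$. So, along a deterministic subsequence, almost surely

$$\|T_{0,n}(\lambda)\|\to\infty\quad\text{for almost every }\lambda.\tag{18}$$

Let $U^\pm$ be the operators on $\ell^2(\mathbb Z_{\ge0})$ obtained by setting $S_{-1}=\pm I$. A formal solution of $U^\pm\psi=e^{i\lambda}\psi$ has $(x_0,y_0)=\psi_0(\pm\zeta,1)$, so it is determined by $\psi_0$. Let $\psi^\pm(\lambda)$ be the solution with $\psi_0=1$.

Since $\mathcal G$ preserves $\mathbb T$, these solutions satisfy $|x_n|=|y_n|=|\psi_n^\pm|$. The two initial vectors $(\pm\zeta,1)$ are orthogonal. Hence

$$\|T_{0,n}(\lambda)\|^2\le|\psi_n^+(\lambda)|^2+|\psi_n^-(\lambda)|^2.\tag{19}$$

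Let $f$ be a vector with spectral measure $\mu_f$ for $U^\pm$. Let $\psi_n(\lambda)$ be the density of $B\mapsto\langle\varphi_n,1_B(U^\pm)f\rangle$ with respect to $\mu_f$. Because $U^\pm$ is banded, $(\psi_n(\lambda))_n$ is a formal solution for $\mu_f$-almost every $\lambda$. Also $\int|\psi_n|^2d\mu_f\le1$, since this integral is the squared norm of the projection of $\varphi_n$ onto the cyclic subspace of $f$. There are two consequences.

- If $f$ is orthogonal to the cyclic subspace of $\varphi_0$, then $\psi_0=0$. All $\psi_n$ then vanish, so $f=0$. Thus $\varphi_0$ is cyclic.
- Taking $f=\varphi_0$, with spectral measure $\mu^\pm$, gives $\int|\psi_n^\pm|^2d\mu^\pm\le1$.

Let $\rho_\pm$ be the density of the absolutely continuous part of $\mu^\pm$. By (19),

$$\int\|T_{0,n}\|^2\min(\rho_+,\rho_-)\,d\lambda\le2.$$

By (18) and Fatou's lemma, almost surely $\min(\rho_+,\rho_-)=0$ almost everywhere. By cyclicity and the Birman–Krein theorem, $\{\rho_+>0\}$ and $\{\rho_->0\}$ agree up to a null set. Both are therefore null, and $U^+$ has no absolutely continuous spectrum.

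The same argument applies to the left half-line. Setting $S_{-1}=I$ changes $U$ by a finite rank operator, so (a) follows.

**Part (b).** Fix $j$. Since $V_J(j,k)\ge V_J(0,k)-2|j|$, Theorem 1 gives

$$\mathbb E\sum_k(1+|k|)^p\,Q(j,k;J)<\infty.$$

As $Q\le1$, the moment bound follows.

Let $f$ be the continuous spectral component of $1_J(U)\varphi_j$. It equals $1_B(U)\varphi_j$ for a Borel set $B\subset J$. So $|\langle\varphi_k,U^nf\rangle|\le Q(j,k;J)$ for all $n$, and the right side is almost surely square summable in $k$. By Wiener's theorem, the Cesàro mean in $n$ of $|\langle\varphi_k,U^nf\rangle|^2$ tends to zero for each $k$. Summing over $k$ by dominated convergence gives $f=0$. This holds for every $j$, so the spectrum in $J$ is pure point.

**Part (c).** Let $\eta_k=\pi/2$ with probability $p_k\le\frac12$, and $\eta_k=0$ otherwise. Then

$$D(\eta_k)=2p_k(1-p_k),\qquad D(2\eta_k)=4p_k(1-p_k).$$

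The operator $U_0$ with $\eta\equiv0$ is purely absolutely continuous, with spectrum $\{|\sin(\lambda/2)|\le t\}$ [BHJ, Proposition 6.1].

For the first example, take $p_k=\max(q_{k-1},q_k,q_{k+1})$. Then $u_k,d_k\ge q_k$. By the Borel–Cantelli lemma, $U-U_0$ almost surely has finite rank in the gauge (1). Hence $\sigma_{ac}(U)=\sigma(U_0)$.

For the second example, take $p_k=\beta/(1+|k|)$ with $\beta>0$ small. Then $u_k\sim2\beta/|k|$. This gives the required growth of $V_{\mathbb T}$, and (a) excludes absolutely continuous spectrum.

On $J=\{|\sin(\lambda/2)|<t/2\}$, the transfer map for $\eta=0$ has trace of modulus less than 1, by (4). Its powers are therefore bounded uniformly on $J$. Let $N_n$ be the number of $k\in[0,n)$ with $\eta_k\ne0$. Then

$$\|T_{0,n}(\lambda)\|\le A^{N_n+1}\qquad(\lambda\in J),$$

where $A>1$ depends only on $t$. By the strong law for independent indicators, $N_n/\log n\to\beta$ almost surely.

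Choose $\beta$ so that $2\beta\log A<1$. For every $\lambda\in J$, every nonzero solution then satisfies $|x_n|^2+|y_n|^2\ge1/n$ for large $n$. An eigenvector would have $\sum_n(|x_n|^2+|y_n|^2)=2\|\psi\|^2<\infty$. So $J$ contains no eigenvalue.

Finally, $N_n=o(n)$, so $\eta$ vanishes on arbitrarily long intervals. Translating finitely supported approximate eigenvectors of $U_0$ into these intervals gives $J\subset\sigma(U)$. ∎

## 8. Proof of Theorem 3

By Section 2 we may take $\gamma_k=0$, so that the $S_k$ are i.i.d. If $(a_0,b_0)$ is constant, then $U$ is unitarily equivalent to an operator with constant phases. That operator is purely absolutely continuous by [BHJ, Proposition 6.1].

Otherwise, choose two distinct points in the support of $(a_0,b_0)$. Their transfer maps are

$$f_\lambda=R(-\lambda/2)\,g\,R(-\lambda/2),\qquad\tilde f_\lambda=R(-\lambda/2)\,\tilde g\,R(-\lambda/2),$$

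where $g,\tilde g$ have the form $R(-a)hR(-b)$. We have $g\ne\tilde g$, because $g(0)=re^{-ia}$ and $g^{-1}(0)=re^{ib}$ determine $(a,b)$. Let $Z$ be the set of $\lambda$ for which $f_\lambda$ and $\tilde f_\lambda$ preserve a common probability measure on $\mathbb T$.

*The set $Z$ is finite.* We use Furstenberg's lemma [F]: if a subgroup of $\mathcal G$ preserves a probability measure on $\mathbb T$, then either the subgroup is relatively compact, or the measure is supported on at most two points. A relatively compact subgroup fixes a point of the disc. So, for $\lambda\in Z$, the maps $f_\lambda^2$ and $\tilde f_\lambda^2$ have a common fixed point in the Riemann sphere.

Two $2\times2$ matrices $A,B$ have a common eigenvector exactly when $\det(AB-BA)=0$. For $f_\lambda^2$ and $\tilde f_\lambda^2$, this determinant is a Laurent polynomial in $\zeta$, by (3). If $Z$ were infinite, the two squares would therefore have a common fixed point for every $\lambda$.

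By (4), there is an interval of $\lambda$ on which $f_\lambda$ is elliptic and neither map has trace zero. On this interval, each map has the same fixed points as its square. Both maps commute with inversion in $\mathbb T$, so they have a common fixed point $p_\lambda$ in the open disc. The point $q_\lambda=e^{-i\lambda/2}p_\lambda$ satisfies

$$g(q_\lambda)=\tilde g(q_\lambda)=e^{i\lambda}q_\lambda.$$

The map $g^{-1}\tilde g\neq\mathrm{id}$ has at most one fixed point in the disc, so $q_\lambda$ does not depend on $\lambda$. This forces $q_\lambda=0$ and $g(0)=0$, contradicting $|g(0)|=r$.

*A uniform gap away from $Z$.* Suppose $\overline J\cap Z=\emptyset$, and put $P(\lambda)=\mathbb E\,\pi(g_0(\lambda))$. We claim that $\sup_{\lambda\in\overline J}\|P(\lambda)^n\|<1$ for some $n$.

If not, then for each $n$ there are $\lambda_n\in\overline J$ and a unit vector $\phi$ with $\|P(\lambda_n)^n\phi\|^2\ge1-1/n$. Put

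$$\phi_i=P(\lambda_n)^i\phi,\qquad\nu_n=\frac1n\sum_{i=0}^{n-1}|\phi_i|^2dw.$$

For $i<n$ we have $\mathbb E\|\pi(g_0(\lambda_n))\phi_i-\phi_{i+1}\|^2=\|\phi_i\|^2-\|\phi_{i+1}\|^2\le1/n$. Hence

$$\mathbb E\,\|g_0(\lambda_n)_*\nu_n-\nu_n\|_{TV}\le2n^{-1/2}+2n^{-1}.$$

Along a subsequence, $\lambda_n\to\lambda\in\overline J$ and $\nu_n$ converges weakly to a probability measure $\nu$. For every continuous $\Phi$ we get

$$\mathbb E\,\Big|\int\Phi\circ g_0(\lambda)\,d\nu-\int\Phi\,d\nu\Big|=0.$$

By continuity in $(a,b)$, the measure $\nu$ is invariant under the transfer map of every point in the support of $(a_0,b_0)$. So $\lambda\in Z$, a contradiction.

It follows that $\kappa(T_{m,m+n}(\lambda))=\|P(\lambda)^n\|$ decays exponentially in $n$, uniformly on $\overline J$. Apply Proposition 9 with $m=\lfloor(j+k)/2\rfloor$, and absorb the factor $|j-k|$ by lowering the rate. This gives the bound on $\mathbb EQ$.

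As in Theorem 2(b), the spectrum in $J$ is almost surely pure point. Countably many such arcs cover $\mathbb T\setminus Z$, and the finite set $Z$ carries no continuous measure. ∎

## 9. Proof of Theorem 4

We work on $\mathbb R\cup\{\infty\}$. Put $\iota(w)=-1/w$ and $\tau_s(w)=w+s$. For a solution of $H\psi=E\psi$, the ratios $w_n=\psi_{n+1}/\psi_n$ satisfy

$$w_{n-1}=g_n(w_n),\qquad g_n=\iota\,\tau_{q_n-E}.$$

The interval $J=(-B-3,B+3)$ contains the spectrum of $H$ and of its restrictions to finite intervals. On $J$, the norm $\|g_n\|$ is bounded in terms of $B$.

*The gap.* Put $P_n=\mathbb E\,\pi(\tau_{q_n-E})$, so that $\kappa(g_ng_{n+1})=\|P_n\pi(\iota)P_{n+1}\|$. For a unit vector $f$, let

$$\phi_{n+1}=P_{n+1}f,\qquad\phi_n=\pi(\iota)\phi_{n+1},\qquad\varepsilon=1-\|P_n\phi_n\|^2.$$

Let $s_l$ be the difference of two independent copies of $q_l$. Then

$$\mathbb E\|\pi(\tau_{s_l})\phi_l-\phi_l\|^2\le2\varepsilon\qquad(l=n,\,n+1).\tag{20}$$

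For $l=n$, the left side equals $2(\|\phi_n\|^2-\|P_n\phi_n\|^2)$. For $l=n+1$, use the corresponding identity for $f$ and the fact that the contraction $P_{n+1}$ commutes with translations.

Let $M_l$ be the mass that $|\phi_l|^2dw$ gives to $[-1,1]$. The function $\arctan(w+s)-\arctan w$ has constant sign. Testing against $\arctan$ therefore gives, for $|s|\le2B$,

$$\frac{|s|\,M_l}{1+(1+2B)^2}\le\Big|\int\big(\arctan(w+s)-\arctan w\big)|\phi_l|^2dw\Big|\le4\,\|\pi(\tau_s)\phi_l-\phi_l\|.$$

By (20), $M_l^2\operatorname{Var}q_l\le C_B\varepsilon$. The map $\iota$ exchanges $\{|w|\le1\}$ and $\{|w|\ge1\}$, so $M_n+M_{n+1}=\|\phi_{n+1}\|^2\ge1-\varepsilon$. Hence either $\varepsilon\ge\frac12$, or one of the two masses is at least $\frac14$. In both cases $\varepsilon\ge c_B\min\{\operatorname{Var}q_n,\operatorname{Var}q_{n+1}\}$. After adjusting $c_B$,

$$\kappa(g_ng_{n+1})\le\exp\big(-c_B\min\{\operatorname{Var}q_n,\operatorname{Var}q_{n+1}\}\big).\tag{21}$$

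*The correlator.* Let $H_N$ be the restriction of $H$ to $[-N,N]$, with $N>\max(|j|,|k|)$. Let $w_n^\pm$ be the ratios of the solutions that vanish at $\pm(N+1)$. For all but finitely many $E$,

$$\langle\varphi_n,(H_N-E)^{-1}\varphi_n\rangle=\frac1{q_n-E+w_n^++1/w_{n-1}^-}=\frac1{w_n^+-w_n^-}.$$

Condition on all $q_l$ with $l\notin[j+1,k]$. Then $w_j^-$ and $w_k^+$ are deterministic, and they are finite for all but finitely many $E$. With $T=g_{j+1}\cdots g_k$, we have $w_j^+=Tw_k^+$ and $w_k^-=T^{-1}w_j^-$.

For real $\xi$, the Cayley image of $\{w:|w-\xi|<1/K\}$ is an arc of length at most $4/K$. So the proof of Proposition 9 applies with $L=C_B(k-j)$, using the real-line cases of Lemmas 7 and 8. Split the variance sum between $j$ and $k$ into two parts that are equal up to an error depending only on $B$. Apply (21) to the disjoint pairs of the better parity in each part. This proves the theorem. ∎
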